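\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Roots of unity in division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

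\begin{abstract}
Let $E/\Q$ be an elliptic curve. The division field $\Q(E[n])$ contains the $n$-th roots of unity, and sometimes it contains others. We determine all pairs $(n,q^k)$, with $q$ prime, such that $\zeta_{q^k}\in\Q(E[n])$ for some $E/\Q$. If $q\nmid n$, we show that the possible degrees of $\Q(E[n])\cap\Q(\zeta_{q^\infty})$ are the divisors of $10$, $16$ and $18$. We also show that a root of unity of odd order $N>1$ lies in some division field of level prime to $N$ if and only if $N=3,5,7,9,11,15,17,19,21,33$ or $51$. This extends to all levels, and makes sharp, theorems of Daniels and Lozano-Robledo. As an application, we treat coincidences between the division fields of two different curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, let $n\geq2$, and let $\Q(E[n])$ be the field generated by the coordinates of the $n$-torsion points of $E$. The Weil pairing places a primitive $n$-th root of unity $\zeta_n$ in this field. A coincidence $\Q(E[n])=\Q(E[m])$ therefore forces $\zeta_m\in\Q(E[n])$, and the main theorems of Daniels and Lozano-Robledo \cite[Theorems 1.4 and 1.7]{DLR} rest on restricting such inclusions. They prove that $\zeta_{p^{a+1}}\notin\Q(E[p^a])$ for odd primes $p$. For primes $p\neq q$, they prove that if $\zeta_{q^k}\in\Q(E[p])$ and $\varphi(q^k)>2$, then $E$ has a rational $p$-isogeny and $\varphi(q^k)\mid p-1$. They go on to show that the only coincidences between prime power levels are $(2,3)$ and $(2,4)$. Here we study roots of unity at an arbitrary level.

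\begin{question}\label{ques}
For which $n$ and $N$ is there an elliptic curve $E/\Q$ with $\zeta_N\in\Q(E[n])$? How large can $\Q(E[n])\cap\Q(\zeta_{q^\infty})$ be?
\end{question}

Several later papers bear on this question. Yvon \cite{Yvon} showed by ramification arguments that if $q\nmid n$ and $\zeta_{q^k}\in\Q(E[n])$, then $k\leq4$ for $q=2$, $k\leq 2$ for $q=3$, and $k\leq1$ otherwise. These arguments do not bound $q$. Daniels, Lozano-Robledo and Morrow \cite{DLRM} call intersections with cyclotomic fields Weil entanglements, and construct families of them. Hamakiotes \cite{Ham} found the maximal abelian subfield of $\Q(E[p^a])$ when $E$ has complex multiplication (CM). Further work on coincidences is in \cite{DR,MS}.

The following examples, proved below, show behavior that is not seen at prime level.

\begin{example}
The curve with Cremona label \texttt{17a2} satisfies $\zeta_{17}\in\Q(E[32])$. The quadratic twist of \texttt{19a1} by $-19$ satisfies $\zeta_{19}\in\Q(E[27])$.
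\end{example}

\begin{example}
The curve $y^2=x^3-2x^2-x$ satisfies $\zeta_{32}\in\Q(E[8])$.
\end{example}

Our first theorem describes what can happen away from the level, uniformly in $E$ and $n$.

\begin{theorem}\label{thm:A}\leavevmode
\begin{enumerate}
\item Let $E/\Q$ be an elliptic curve and let $q$ be a prime not dividing $n$. Then the degree of $\Q(E[n])\cap\Q(\zeta_{q^\infty})$ divides $10$, $16$ or $18$. Every such divisor occurs.
\item Let $N>1$ be odd. There are an elliptic curve $E/\Q$ and an integer $n$ prime to $N$ with $\zeta_N\in\Q(E[n])$ if and only if
$$N\in\{3,5,7,9,11,15,17,19,21,33,51\}.$$
\end{enumerate}
\end{theorem}

In particular, if $q=13$ or $q\geq23$, then $\zeta_q\in\Q(E[n])$ only when $q\mid n$. Our second theorem gives the exact set of levels for each prime power. For $t\in\Q^\times$, let $L_t$ be the splitting field of $x^3-(t+1)x^2-(t+4)x-1$. We say that $n$ satisfies $(*)$ if $13\mid n$, $3\nmid n$, and there is $t\in\Q^\times$ with
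$$\sqrt{t^2+6t+13}\in\Q(\zeta_n),\qquad L_t\subseteq\Q(\zeta_{9n}),\qquad L_t\not\subseteq\Q(\zeta_n).$$

\begin{theorem}\label{thm:B}
Let $n\geq2$, and let $q^k>2$ be a prime power not dividing $n$. There is an elliptic curve $E/\Q$ with $\zeta_{q^k}\in\Q(E[n])$ if and only if $q^k$ appears below and $n$ satisfies the corresponding condition.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|}
\hline
$q^k$ & condition on $n$\\ \hline
$3,\ 4$ & none\\
$5$ & divisible by $4$, $13$, $17$ or $37$\\
$7$ & divisible by $4$, $6$, $9$, $13$ or $185$\\
$8$ & even and greater than $2$\\
$9$ & divisible by $4$, $6$, $7$ or $39$, or satisfying $(*)$\\
$11$ & divisible by $25$\\
$16$ & divisible by $4$, $10$ or $26$\\
$17$ & divisible by $32$\\
$19$ & divisible by $27$\\
$32$ & divisible by $8$\\
$2^k,\ k\geq6$ & divisible by $2^{k-1}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

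For a prime level $p$, this reduces the possibilities with $\varphi(q^k)>2$ left by \cite{DLR} to the five pairs $(q^k,p)=(5,13),(5,17),(5,37),(7,13),(9,7)$. The level $65$ satisfies $(*)$, and no finite list of divisibility conditions can replace $(*)$; see Remark \ref{rem:star}.

Since roots of unity do not depend on a curve, these theorems also control coincidences between the division fields of two curves.

\begin{corollary}\label{cor:C}
Let $E$ and $E'$ be elliptic curves over $\Q$.
\begin{enumerate}
\item The field $\Q(E[n])$ contains at most $264n$ roots of unity. Hence $\Q(E'[m])\subseteq\Q(E[n])$ implies $m\leq264n$.
\item Let $m<n$ be prime powers, not both even. If $\Q(E'[m])=\Q(E[n])$, then $(m,n)=(2,3)$ or $(3,4)$. Both pairs occur.
\end{enumerate}
\end{corollary}

Section \ref{sec:back} collects background, and Section \ref{sec:towers} bounds the exponent $k$. The main step is in Section \ref{sec:mult}: a character ramified at a prime of multiplicative reduction yields a quadratic form that is nearly preserved by an $\ell$-adic image of Galois. Section \ref{sec:ab} studies abelian subfields at composite level. The theorems are proved in Sections \ref{sec:B} and \ref{sec:A}. No answer to Serre's uniformity question is assumed.

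\begin{remark}
We do not list all pairs $(n,N)$ when $N$ has several prime factors, and we do not claim that the constant $264$ is optimal. The optimal constant is at least $51$, since $\zeta_{51}\in\Q(E[32])$ for the twist of \texttt{17a2} by $-3$.
\end{remark}

\section{Galois representations and inertia}\label{sec:back}

Write $K_n=K_n(E)=\Q(E[n])$ and $G_n=\Gal(K_n/\Q)\subseteq\GL(2,\Z/n\Z)$. The determinant is the cyclotomic character $\chi$. Characters of $\Gal(\overline\Q/\Q)$ of finite order are identified with Dirichlet characters, and $\theta_p$ denotes the component of $\theta$ of $p$-power conductor. Data on individual curves come from \cite{Cremona}.

The discriminant $\Delta$ equals $j-1728$ up to squares and $j^{-1}$ up to cubes, when $j\neq0,1728$. We have $\sqrt\Delta\in K_2$ and $\sqrt[3]\Delta\in K_3$. For $y^2=\prod(x-x_i)$, the field $K_4$ is generated over $K_2$ by all $\sqrt{x_i-x_j}$, so it contains $\sqrt[4]\Delta$. If $E^d$ is a quadratic twist, then $K_n(E^d)(\sqrt d)=K_n(E)(\sqrt d)$. If moreover $E$ has a rational point of order $m\geq3$, then $\sqrt d\in K_m(E^d)$.

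We use three global theorems.

\begin{theorem}[Mazur \cite{Mazur}, Kenku \cite{Kenku}]\label{thm:isog}
Suppose that $E/\Q$ has a rational isogeny of prime degree $\ell>13$. Up to isogeny and quadratic twist, either $\ell=17$ and $j=-17^2101^3/2$, or $\ell=37$ and $j=-7\cdot11^3$, or $\ell\in\{19,43,67,163\}$ and $E$ has conductor $\ell^2$. No curve without CM has a rational cyclic isogeny of degree $27$ or $32$.
\end{theorem}

\begin{theorem}[Gonz\'alez-Jim\'enez, Lozano-Robledo \cite{GL}]\label{thm:abelian}
If $G_n$ is abelian, then $n\in\{2,3,4,5,6,8\}$. If $G_4$ is abelian, then it has exponent $2$.
\end{theorem}

\begin{theorem}[Rouse, Zureick-Brown \cite{RZB}]\label{thm:rzb}
If $E/\Q$ has no CM, then its $2$-adic image has index at most $96$ in $\GL(2,\Z_2)$.
\end{theorem}

If $\ell$ is odd and $E[\ell]$ is irreducible, then complex conjugation makes it absolutely irreducible. In that case $G_\ell$ is $\GL(2,\F_\ell)$, or has projective image $S_4$, or lies in the normalizer of a Cartan subgroup and has dihedral projective image \cite[\S2]{Serre}. The groups $A_4$ and $A_5$ are excluded because the determinant is surjective.

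We next recall how an inertia group $I_p$ acts on the torsion of order prime to $p$; see \cite{ST} and \cite[\S5.6]{Serre}. If the reduction is potentially multiplicative, then $I_p$ acts by unipotent matrices, up to a quadratic character. If the reduction is potentially good, then $I_p$ acts through a finite group $\Phi_p$ of order $e_p$. Any assertion that $3$ or $4$ divides $e_p$ includes the assertion that the reduction is potentially good.

The group $\Phi_p$ is cyclic of order $1,2,3,4$ or $6$, or is $\Z/3\Z\rtimes\Z/4\Z$ with $p=3$, or is $Q_8$ or $\SL(2,\F_3)$ with $p=2$. It embeds in $\SL(2,\Z/m\Z)$ for every $m\geq3$ prime to $p$, and its only possible involution is $-\Id$. For odd $p$, its elements of order $3$ or $4$ act non-trivially on $E[2]$. If $p\geq5$, then $e_p=12/\gcd(12,v_p(\Delta))$. If $p\leq3$ and $v_p(j)=0$, then $e_p\leq2$.

\begin{lemma}\label{lem:isog}
Suppose that $E$ has an isogeny of odd prime degree $\ell$ with character $\theta$, and let $p\neq\ell$. If the reduction at $p$ is potentially good, then the order of $\theta_p$ is the prime-to-$\ell$ part of $e_p$, which therefore divides $\ell-1$. Otherwise $\theta_p^2=1$. If $\ell>13$, then $\theta_p^2\neq1$ exactly in the following cases: $\ell\in\{17,37\}$ and $p=5$, where $e_5=4$; and $\ell=37$ and $p=7$, where $e_7\in\{3,6\}$.
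\end{lemma}

\begin{proof}
The kernel of $\theta$ on $\Phi_p$ is unipotent modulo $\ell$, which gives the first assertion. The second follows from the description of inertia. The last follows from Theorem \ref{thm:isog}, since $j-1728$ is $-5\cdot7717^2/2$ for $\ell=17$ and $-5\cdot47^2$ for $\ell=37$.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $\ell\geq5$, and suppose that $I_\ell$ acts tamely on $E[\ell]$. Then its projective image is cyclic of order $(\ell\pm1)/f$ with $f\in\{1,3\}$. If $e_\ell=4$, this order is divisible by $4$.
\end{lemma}

\begin{proof}
The image is generated by a semisimple element of non-square determinant. This element lies in a unique Cartan subgroup $C$, and generates a subgroup of odd index $f$ in $C/\F_\ell^\times$. After a quadratic twist, $E$ is semistable over an extension $L/\Q_\ell^{\rm nr}$ of degree $e\in\{1,3,4\}$.

In the ordinary and multiplicative cases, $C$ is split and inertia over $L$ acts by $\chi\oplus1$. In the supersingular case, the Newton polygon of multiplication by $\ell$ on the formal group has one segment. Indeed, otherwise it would have a slope $h/(\ell^2-\ell)$ with $0<h<e$, forcing wild ramification. So inertia over $L$ acts by the $e$-th power of a fundamental character of level $2$, and $C$ is non-split; compare \cite[\S\S1.9--1.12]{Serre}. In all cases $f\mid e$.

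If $e=4$, the reduction has $j=1728$, and it is ordinary exactly when $\ell\equiv1\bmod4$. Hence $4$ divides $\#(C/\F_\ell^\times)$.
\end{proof}

\section{Roots of unity in towers}\label{sec:towers}

In this section we bound $k$ in terms of $a=v_q(n)$, assuming that $\zeta_{q^k}\in K_n$.

\subsection{The case $q\geq3$}
Here it suffices to combine the argument of \cite[\S3.1]{DLR} with the ramification bounds used in \cite{Yvon}.

\begin{prop}\label{prop:oddtower}
If $q\geq5$, then $k\leq\max(a,1)$. If $q=3$, then $k\leq\max(a,2)$.
\end{prop}

\begin{proof}
Choose $\sigma\in I_q$ such that $\chi(\sigma)$ generates $\Z_q^\times$ topologically. Its order in $G_n$ is divisible by $q^{k-1}$. Its determinant is not a square modulo $q$, so it is semisimple on $E[q]$. Hence the $q$-part of its order on $E[q^a]$ is at most $q^{a-1}$ when $a\geq1$. On the prime-to-$q$ part of $E[n]$, the $q$-part of its order is $1$ if $q\geq5$ and at most $3$ if $q=3$.
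\end{proof}

\subsection{The case $q=2$}
Put $S=\mat0110$ and $[g,h]=ghg^{-1}h^{-1}$. Suppose that $\sigma\in\GL(2,\Z_2)$ satisfies $\sigma\equiv S\bmod2$ and $\tr\sigma\equiv2\bmod4$. By Cayley--Hamilton, $\sigma^2=1+2Z$ with $Z\equiv S$ or $1+S\bmod2$. Therefore
\begin{equation}\label{eq:fourth}
\sigma^4\equiv1+4(1+S)\bmod8.
\end{equation}

\begin{prop}\label{prop:eventower}
Let $q=2$. Then $k\leq2$ if $a=0$, $k\leq4$ if $a\leq2$, $k\leq5$ if $a=3$, and $k\leq a+1$ if $a\geq4$.
\end{prop}

\begin{proof}
Suppose that $n$ is odd and $\zeta_8\in K_n$. The inertia group at $2$ then has a quotient $(\Z/2\Z)^2$. So $\Phi_2=Q_8$, and $\Phi_2/\{\pm1\}\simeq\Gal(\Q(\zeta_8)/\Q)$. A Frobenius element acts trivially on this quotient, so it acts on $Q_8$ by an inner automorphism. Thus some Frobenius element commutes with $Q_8$ and is scalar on $E[3]$. This is impossible, because its determinant is $2$.

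In general, let $W$ be the wild inertia group at $2$. We have $\chi(W)=\Z_2^\times$, and $W$ acts on the odd torsion through a subgroup of $Q_8$. So the image of $W$ in $G_n$ has exponent dividing $\max(2^a,4)$, and $k\leq\max(a,2)+2$.

It remains to exclude $k=a+2$ when $a\geq4$. Choose a basis in which $W$ reduces modulo $2$ into $\{1,S\}$. If $g\in W$ has $\chi(g)\equiv\pm3\bmod8$, then $g^{2^{a-1}}$ moves $\zeta_{2^{a+2}}$ and fixes the odd torsion, so it is non-trivial modulo $2^a$. Hence $g^4\not\equiv1\bmod8$, which forces $g\equiv S\bmod2$ and $\tr g\equiv2\bmod4$.

Choose $\sigma,\rho\in W$ with $\chi(\sigma)=5$ and $\chi(\rho)=-1$, and apply this to $\sigma$ and $\rho\sigma$. We get $\rho=1+2Y$ with $\tr(YS)$ even. Also $\tr Y$ is odd, since $\det\rho=-1$. Thus $Y+SYS\equiv1\bmod2$, and $\kappa=[\rho,\sigma]$ has the form $-(1+4X)$. Here $\tr X$ is even because $\det\kappa=1$, and $\tr(XS)$ is odd because $\tr(\kappa\sigma)=\tr\sigma$. So $X+SXS\equiv S\bmod 2$, and
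$$[\kappa,\sigma]^2\equiv1+8S,\qquad[\kappa,\sigma^2]\equiv1+8(XS+SX)\equiv9,\qquad\sigma^8\equiv1+8(1+S)\pmod{16}.$$
The product of these three elements is trivial modulo $16$, fixes the odd torsion, and has determinant $5^8$. Its $2^{a-4}$-th power fixes $K_n$ and moves $\zeta_{2^{a+2}}$, a contradiction.
\end{proof}

The following group is used now and again in Proposition \ref{prop:17}:
$$\Gamma=\left\{\mat\alpha\beta\gamma\delta\in\SL(2,\Z_2):\alpha\equiv\delta\equiv1\bmod8,\ \ \beta\equiv\gamma\equiv0\bmod4\right\}.$$

\begin{prop}\label{prop:32}
The curve $y^2=x^3-2x^2-x$ satisfies $\zeta_{32}\in K_8$.
\end{prop}

\begin{proof}
We have $\Delta=2^7$ and $K_2=\Q(\sqrt2)$, so the $2$-adic image $G$ is the group of a pro-$2$ extension unramified outside $2$. It is therefore generated by complex conjugation $c$ and a Frobenius element $\sigma$ at $3$. Counting points gives $\tr\sigma=-2$.

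Since $\Delta>0$, the period lattice is rectangular. So there is a basis with $c=\mat100{-1}$, whose vectors reduce to the $2$-torsion points given by the largest and smallest roots $1\pm\sqrt2$. Thus $\sigma=\mat\alpha\beta\gamma\delta\equiv S\bmod2$, and $8\mid\alpha\delta$. It follows that
$$\sigma^{-1}c\sigma c=-\Id+\tfrac23\begin{pmatrix}\alpha\delta&-\beta\delta\\-\alpha\gamma&\alpha\delta\end{pmatrix}\in-\Gamma.$$
As $G$ normalizes $\Gamma$, we get $[G,G]\subseteq\pm\Gamma$. By \eqref{eq:fourth}, the diagonal entries of $\sigma^4$ are $5$ modulo $8$. So $\sigma$ has order $8$ in the abelianization of $G_8$. The maximal abelian subfield of $K_8$ lies between $\Q(\zeta_8)$ and $\Q(\zeta_{2^\infty})$, and hence it contains $\zeta_{32}$.
\end{proof}

\section{The multiplicative case}\label{sec:mult}

Fix $n$, and let $q\nmid n$ be an odd prime at which $E$ has potentially multiplicative reduction. In particular $E$ has no CM. For a prime power $\ell^r>2$, we say that $R(q,\ell^r)$ holds if $G_n$ has a character whose restriction to $I_q$ has order divisible by $\ell^r$. This is the case whenever $\ell^r$ divides the degree of $K_n\cap\Q(\zeta_{q^\infty})$.

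If $\psi$ is a character of $G_n(E)$, then $\psi$ or its product with the character of $\Q(\sqrt d)$ is a character of $G_n(E^d)$. So $R(q,\ell^r)$ is invariant under quadratic twist, and we assume that $E$ has multiplicative reduction at each prime $q$ under discussion.

Suppose that $R(q,\ell^r)$ holds. Since $I_q$ acts unipotently, $\ell\mid n$. Let $G$ be the $\ell$-adic image, which is open by \cite{Serre}, and let $c\in G$ be complex conjugation. Choose an element of $I_q$ that generates the $\ell$-part of tame inertia and has trivial components at the other primes. It fixes the prime-to-$\ell$ part of $E[n]$, and its image $\tau\in G$ is unipotent and non-trivial. Let $H$ be the closed normal subgroup of $G$ generated by $\tau$. A power of our character induces a continuous homomorphism
$$\psi\colon H\to\Z/\ell^r\Z,\qquad\psi(\tau)=1.$$
It is invariant under conjugation by $G$, and it vanishes on the elements of $H$ that act trivially on $E[\ell^{v_\ell(n)}]$.

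Let $v\neq0$ be a vector fixed by $\tau$, and let $\Lambda$ be the $\Z_\ell$-span of $Gv$. This lattice is the Tate module of a curve $E'/\Q$ related to $E$ by an isogeny of $\ell$-power degree. Choose $s\in G$ such that $v,sv$ is a basis of $\Lambda$, taking $s=c$ if possible. In this basis
$$\tau=\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad s=\begin{pmatrix}0&-d\\1&y\end{pmatrix}.$$
Let $J\neq0$ be the ideal of $\Z_\ell$ generated by the products $XY$ with $(X,Y)\in Gv$. We say that we are in the \emph{two-line case} if $Gv$ meets only two lines of $\Lambda/\ell\Lambda$, that is, if $J\neq\Z_\ell$.

\subsection{An invariant quadratic form}

\begin{lemma}\label{lem:Q}
We have $\ell\mid w$. There is $b\in J^{-1}$ such that $Q(X,Y)=X^2+bXY+dY^2$ satisfies
$$Q(gv)\equiv\det g\bmod\ell^r\quad\text{for all }g\in G.$$
\end{lemma}

\begin{proof}
For $u\in\Lambda$, put $t_u(x)=x+w\det(u,x)u$. Then $t_{gv}=g\tau^{\det g}g^{-1}$, so $\psi(t_{gv})=\det g$. In particular, $\psi\mat10{-w}1=d$.

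No $u\in Gv$ is an eigenvector of $c$, for otherwise $ct_uc=t_u^{-1}$ and $\ell^r\mid2$. So $G$ is not transitive on $\mathbb P^1(\Q_\ell)$. If $w$ were a unit, $H$ would be $\SL(2,\Z_\ell)$; hence $\ell\mid w$. If $\ell=2$ and $4\nmid w$, the powers of $t_{sv}$ move the line of $v$ through its whole residue class, so we must be in the two-line case. Thus $wJ\subseteq4\Z_2$ whenever $\ell=2$.

Let $u=(X,Y)\in Gv$, $k\in\Z_\ell$ and $z=1-kwXY$. With $h(z)=\mat z00{1/z}$, we have
\begin{equation}\label{eq:LU}
t_u^k=\begin{pmatrix}1&0\\-kwY^2/z&1\end{pmatrix}h(z)\begin{pmatrix}1&kwX^2/z\\0&1\end{pmatrix}.
\end{equation}
So $h(z)\in H$ for all $z\in1+wJ$. Since $h(z)\tau h(z)^{-1}=\tau^{z^2}$, we get $z^2\equiv1\bmod\ell^r$, and therefore $2wJ\equiv0\bmod\ell^r$. In particular $1/z\equiv1+kwXY$. Applying $\psi$ to \eqref{eq:LU} gives
$$k\psi(t_u)=k(X^2+dY^2)+k^2(X^2+dY^2)wXY+\psi(h(z)).$$
The middle term vanishes if $\ell$ is odd. It also vanishes if $\ell=2$ and $J=\Z_2$, because $(X^2+dY^2)XY$ is even. In the two-line case with $\ell=2$ it equals $kwXY$, because $X^2+dY^2$ is odd. In each case there is a function $f\colon J\to\Z/\ell^r\Z$, independent of $u$ and $k$, such that
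$$k\psi(t_u)=k(X^2+dY^2)+f(kXY).$$
Taking $u$ such that $XY$ generates $J$ shows that $f$ is $\Z_\ell$-linear. So $f(x)=bx$ for some $b\in J^{-1}$, and $k=1$ gives the result.
\end{proof}

Suppose first that $J=\Z_\ell$. For $g\in G$, the form $Q\circ g-(\det g)Q$ vanishes modulo $\ell^r$ at three vectors that are pairwise independent modulo $\ell$. Hence, coefficient by coefficient,
\begin{equation}\label{eq:three}
Q\circ g\equiv(\det g)Q\bmod\ell^r.
\end{equation}

In the two-line case, let $G^+$ be the subgroup of index $2$ of $G$ that is diagonal modulo $\ell$. Then $s\notin G^+$ and $\ell\mid y$. Write $g=\mat\alpha\beta\gamma\delta\in G^+$ and $\varepsilon=\beta+d\gamma$. As $g$ varies, the entries $\gamma$ generate $J$, and the entries $\beta$ lie in $J$. Lemma \ref{lem:Q} for $g$ and $gs$ gives the first two congruences below. The third follows from the identity $Q(sgv)-dQ(gv)=d(y-b)\gamma(2\alpha+y\gamma)$.
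\begin{equation}\label{eq:two}
\delta-\alpha\equiv\gamma\Big(b+\frac\varepsilon\alpha\Big),\qquad d(\alpha-\delta)\equiv\beta\Big(b+\frac\varepsilon\delta\Big),\qquad2(b-y)J\equiv0\pmod{\ell^r}.
\end{equation}
If $c\notin G^+$, then $s=c$, so that $d=-1$, $y=0$ and $\varepsilon=\beta-\gamma$.

\subsection{The case $\ell\geq3$}

\begin{prop}\label{prop:odd}
Suppose that $R(q,\ell^r)$ holds with $\ell$ odd. Then $\ell^r\in\{3,5,9\}$, and $E'[\ell]$ is a sum of two Galois-stable lines. If $\ell^r=9$, then we are in the two-line case, $s=c$, and $\alpha\equiv\delta\bmod9$ on $G^+$.
\end{prop}

\begin{proof}
Suppose that $J=\Z_\ell$. We have $Q(u)=\det(u,Mu)$ for $M=\mat0{-d}1b$. By \eqref{eq:three}, $g^{-1}Mg-M$ is scalar modulo $\ell^r$. It has trace zero, so it vanishes. The centralizer of the companion matrix $M$ is commutative, so $G$ is abelian modulo $\ell^r$. Theorem \ref{thm:abelian} gives $\ell^r\in\{3,5\}$.

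In the two-line case, \eqref{eq:two} shows that $G^+$ is scalar modulo $\ell$. So $s=c$, and $G$ is abelian modulo $\ell$. All its determinants are squares up to sign, which excludes $\ell=5$. Thus $\ell=3$, and \eqref{eq:two} becomes
$$\delta-\alpha\equiv\gamma\varepsilon/\alpha\equiv\beta\varepsilon/\delta\bmod3^r.$$
If $r\geq2$, this gives $\alpha\equiv\delta\bmod9$. If $r\geq3$, it then gives $\varepsilon^2\equiv0\bmod27$, so $\beta\equiv\gamma\bmod9$. Then $G$ is abelian modulo $9$, contrary to Theorem \ref{thm:abelian}.

In both cases $G$ commutes with $c$ modulo $\ell$, so it preserves the two eigenlines of $c$.
\end{proof}

\subsection{The case $\ell=2$}

\begin{prop}\label{prop:even}
Suppose that $R(q,2^r)$ holds, with $r\geq2$. Then we are in the two-line case, so that $E'$ has a unique rational $2$-isogeny $E'\to E''$. Moreover:
\begin{enumerate}
\item $i\in K_2(E')K_2(E'')$.
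\item If $r\geq4$, then $K_2(E')=\Q(i)$, $K_2(E'')=\Q$, $s=c$, $4\mid w$, and $\alpha\equiv\delta\bmod8$ on $G^+$.
\item $r\leq4$.
\end{enumerate}
\end{prop}

\begin{proof}
If $J=\Z_2$, then $Q$ is odd on every primitive vector. For a primitive eigenvector $u$ of $c$, \eqref{eq:three} gives $Q(u)\equiv-Q(u)\bmod4$, which is absurd. So we are in the two-line case. The Tate module of $E''$ is spanned by $(1,1)$ and $(1,-1)$. An element of $G^+$ acts trivially on $E''[2]$ if and only if
\begin{equation}\label{eq:E2}
\alpha+\beta\equiv\gamma+\delta\bmod4.
\end{equation}

(1) By \eqref{eq:two}, $bJ\subseteq2\Z_2$ and $\delta-\alpha\equiv b\gamma\equiv b\beta\bmod4$. If $bJ\subseteq4\Z_2$, then $\det g\equiv1\bmod4$ on $G^+$, so $K_2(E')=\Q(i)$. Otherwise $\beta-\gamma\in2J\subseteq4\Z_2$, and \eqref{eq:E2} is equivalent to $\det g\equiv1\bmod4$. Both cases give (1).

(2) Now $bJ\subseteq4\Z_2$, so $K_2(E')=\Q(i)$ and $s=c$. Hence $2bJ\equiv0\bmod2^r$, and $\delta-\alpha\equiv\gamma\varepsilon\equiv\beta\varepsilon\bmod8$. So $8\mid\varepsilon^2$, which gives $4\mid\varepsilon$ and $\alpha\equiv\delta\bmod8$. Taking $g=\tau$ shows that $4\mid w$. Finally, \eqref{eq:E2} holds on $G^+$, and $c$ acts trivially on $E''[2]$.

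(3) Suppose that $r\geq5$. Some element of $G^+$ has determinant $5$ modulo $8$, and hence $\beta\gamma\equiv4\bmod8$. So $J=2\Z_2$ and $8\mid b$. Comparing the first two congruences in \eqref{eq:two} now gives $\varepsilon^2\equiv0\bmod32$, so $8\mid\varepsilon$. Thus, on $G^+$, the entry $\gamma$ determines $\beta$ modulo $8$, and $\alpha,\beta,\gamma$ determine $\delta$ modulo $32$. So $G^+$ has index at least $4\cdot16$ in the kernel of reduction modulo $2$. Then $G$ has index at least $192$ in $\GL(2,\Z_2)$, contradicting Theorem \ref{thm:rzb}.
\end{proof}

\subsection{Levels and compatibility}

\begin{prop}\label{prop:level}
The conditions $R(q,5)$, $R(q,9)$ and $R(q,16)$ imply $25\mid n$, $27\mid n$ and $32\mid n$, respectively.
\end{prop}

\begin{proof}
If $\ell^r=5$ and $25\nmid n$, then $\psi$ factors through the action on $E[5]$, where $\tau$ must be non-trivial. So $G_5$ is $\GL(2,\F_5)$ or lies in a Borel subgroup. In either case $\tau$ is conjugate to $\tau^{-1}$ in $G_5$ (by $c$, in the second case), which is impossible.

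If $\ell^r=9$ or $16$, put $k=3$ or $4$, respectively. Then $s=c$ and $k\mid w$. In the ring $\Z_\ell[G]\subseteq\End(T_\ell E)$ we have
$$\tau^kc\tau^kc=1+kwc+k^2(\tau-1)(c\tau c-1).$$
This element acts trivially on $E[k^2]$, but $\psi$ takes the value $2k\neq0$ on it. Hence $\ell^{v_\ell(n)}>k^2$.
\end{proof}

\begin{prop}\label{prop:distinct}
If $R(q,\ell^r)$ and $R(q_1,\ell_1^{r_1})$ both hold, with $q=q_1$ allowed, then $\ell=\ell_1$.
\end{prop}

\begin{proof}
Suppose that $\ell\neq\ell_1$. One isogenous curve $E'$ realizes both lattices $\Lambda$, and $K_{\ell\ell_1}(E')$ is abelian. By Theorem \ref{thm:abelian}, $\ell\ell_1=6$. Let $\Delta'$ and $\Delta''$ be the discriminants of $E'$ and $E''$. By Proposition \ref{prop:even}(1), one of $-\Delta'$, $-\Delta''$, $-\Delta'\Delta''$ is a square.

Both curves have two independent $3$-isogenies, so each is a twist of a member of the Hesse pencil. Thus $j-1728=(k^6-540k^3-5832)^2/(k^3-27)^3$ for some $k\in\Q$. The curve $y^2=27-k^3$, of conductor $144$, has no rational point with $y\neq0$. This excludes $-\Delta'$ and $-\Delta''$.

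Write $E'$ as $y^2=x(x^2+Ax+B)$. After a twist, the $3$-division polynomial has the root $1$, so $4A=B^2-6B-3$. Then $16(A^2-4B)=(B-1)^3(B-9)$. Up to squares, $\Delta'=(B-1)(B-9)$ and $\Delta''=B$. So $-B$ is the abscissa of a rational point with $y\neq0$ on $y^2=x(x+1)(x+9)$. This curve has conductor $48$ and exactly eight rational points, which give $B=\pm3$. Then $j(E')=0$ or $54000$, and $E$ has CM, a contradiction.
\end{proof}

\begin{prop}\label{prop:same}
The conditions $R(19,9)$ and $R(7,3)$ cannot both hold. Neither can $R(17,16)$ and $R(5,4)$.
\end{prop}

\begin{proof}
Use the notation above for $q=19$ or $17$. Let $v_1$ and $\Lambda_1$ be the corresponding objects for $q_1=7$ or $5$, with $v_1$ primitive in $\Lambda$. A Frobenius element at $q_1$ preserves the line of $v_1$, and its eigenvalues differ by $\pm(q_1-1)$.

If $v_1$ is proportional to $(1,x)$ with $\ell\mid x$, this element lies in $G^+$, and its eigenvalues differ by $\alpha-\delta+2\beta x$. That is divisible by $9$ or by $8$, respectively, which is impossible. The same applies to $(x,1)$. So $v_1$ reduces to a line spanned by $(1,\pm1)$. These lines are $G$-stable modulo $\ell$, so $\Lambda_1$ is not homothetic to $\Lambda$.

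The homothety classes of $G$-stable lattices form a tree, in which a path of length $m$ gives a cyclic isogeny of degree $\ell^m$. If $\ell=3$, both $\Lambda$ and $\Lambda_1$ have two neighbors. This gives a path of length $3$, contradicting Theorem \ref{thm:isog}.

If $\ell=2$, every vertex is a leaf or has rational $2$-torsion and three neighbors. Both $\Lambda$ and $\Lambda_1$ are leaves; call their neighbors $M$ and $M_1$. By Proposition \ref{prop:even}(2), $M$ is not a leaf, and hence neither is $M_1$. By Proposition \ref{prop:even}(1), both $\Lambda$ and $\Lambda_1$ have $2$-division field $\Q(i)$. Since $c$ is diagonal on $M$, it acts trivially modulo $2$ on the two neighbors of $M$ other than $\Lambda$. So $M_1\neq M$.

The three curves $2$-isogenous to $y^2=\prod(x-x_i)$ have discriminants $(x_i-x_j)(x_i-x_k)$ up to squares, and the product of these is minus a square. So the two remaining neighbors of $M$ have the same $2$-division field. One of them lies on the path to $M_1$, so neither is a leaf. The same holds at $M_1$. We obtain a path of length $5$, again contradicting Theorem \ref{thm:isog}.
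\end{proof}

\subsection{The curves of conductor $11$, $14$, $17$ and $19$}
We now show that the bounds are attained. The example of conductor $11$ goes back to Lang and Trotter \cite{LT}. The division towers of the three curves of prime conductor are studied, for a different purpose, in \cite{BK}.

\begin{prop}\label{prop:19}
The real field $\Q(\zeta_q)^+$ lies in $K_n(E)$ for $(E,q,n)=(\texttt{11a1},11,25)$, $(\texttt{14a1},7,9)$ and $(\texttt{19a1},19,27)$. In each case $\zeta_q\in K_n(E^{-q})$.
\end{prop}

\begin{proof}
Let $\ell$ be the prime dividing $n$. In each case $E[\ell]\simeq\Z/\ell\Z\oplus\mu_\ell$ and $v_q(\Delta)=\ell$, while both $\ell$-isogenous curves have $v_q(\Delta)=1$. In an eigenbasis of $c$ on $T_\ell E$, every $g=\mat\alpha\beta\gamma\delta\in G$ has $\ell\mid\beta,\gamma$. So $\alpha\bmod\ell^2$ is a character; it is the character of a cyclic $\ell^2$-isogeny between the two isogenous curves.

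Write $\tau=1+\ell N$. The off-diagonal entries of $N$ are units, because $\tau$ acts non-trivially on the $\ell$-torsion of both isogenous curves. As $N$ is nilpotent, its diagonal entries are units too. So $\alpha(\tau)$ has order $\ell$ modulo $\ell^2$. This gives a character of $G_{\ell^2}$ of order $\ell$, ramified at $q$ and unramified outside $\ell q$.

For \texttt{19a1}, let $G^1$ be the kernel of reduction modulo $3$ in $G$. The homomorphisms $\beta/3,\gamma/3\colon G^1\to\F_3$ cut out the $3$-division fields of the two isogenous curves. Both curves have discriminant $-19$, so both fields are $\Q(\zeta_3,\sqrt[3]{19})$. The two homomorphisms are therefore proportional, and $\beta\gamma'\equiv\gamma\beta'\bmod27$ for all $g,g'\in G^1$. It follows that $\alpha/\delta\bmod27$ is a character of $G^1$. It has order $9$, as does its value at $\tau$. It is invariant under $c$, so it extends to a character of $G=G^1\rtimes\langle c\rangle$ of order $9$, which factors through $G_{27}$.

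In each case the $\ell$-component of the character has conductor dividing $n$, so its $q$-component factors through $G_n$. The last assertion holds because $E$ has a rational point of order $\ell$.
\end{proof}

\begin{prop}\label{prop:17}
For the curve \texttt{17a2}, we have $\zeta_{17}\in K_{32}$ and $\Q(\zeta_{17})^+\subseteq K_{16}$.
\end{prop}

\begin{proof}
We work on the $2$-adic Tate module $\Lambda$ of \texttt{17a1}. This curve has good ordinary reduction at $2$, discriminant $-17^4$, and a rational point of order $4$. So its $2$-division field is $\Q(i)$, and its $4$-division field contains $\zeta_8$. Its quotient by the rational point of order $2$ is \texttt{17a2}, of discriminant $17^2$.

\emph{Step 1: the image $G$.} Let $\tau$ generate the image of $I_{17}$, with primitive fixed vector $v$. The isogeny to \texttt{17a2} lowers $v_{17}(\Delta)$, so $v$ does not reduce to the rational point of order $2$. In this proof only, let $c$ be the image of an element of $I_2$ with $\chi=-1$. It has eigenvalues $\pm1$ and is non-trivial modulo $2$. So $v,cv$ is a basis, in which $c=S$ and $\tau=\mat1w01$ with $w\in4\Z_2^\times$.

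Put $d_a=\frac{1+a}2+\frac{1-a}2c$ and $D=\{d_a:a\in\Z_2^\times\}$. The group $I_2$ acts by $\chi$ on $(1,-1)$. Hence each $g\in I_2$ acts as
$$(1+\lambda(g)N)\,d_{\chi(g)},\qquad N=\mat11{-1}{-1},$$
where $\lambda$ is a cocycle with values in $\Z_2(1)$ and $\lambda(c)=0$. Suppose that $\chi(g)\equiv5\bmod8$. Then $g$ is trivial modulo $2$ but not modulo $4$. Since $1+2N\equiv d_5\equiv d_5^{-1}\bmod4$, this forces $4\mid\lambda(g)$. Such elements and $c$ generate the image of $I_2$, so $4\mid\lambda$.

By Kummer theory, $H^1(I_2,\Z_2(1))$ is the $2$-adic completion of $(\Q_2^{\rm nr})^\times$. Up to a factor in $\Z_2^\times$, the class of $2\lambda$ is twice the extension class of $\Lambda$. The latter is the Serre--Tate parameter, which has valuation zero. So $\lambda/4$ has valuation zero, and $\lambda/4\bmod2$ is not the character of $\sqrt2$. Hence there is $\sigma\in I_2$ with $\chi(\sigma)\equiv\pm3\bmod8$ and $8\mid\lambda(\sigma)$.

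The group $G$ is pro-$2$ and unramified outside $34$. The elements $\tau,c,\sigma$ generate the Galois group of $\Q(i,\sqrt2,\sqrt{17})$, so they generate $G$. All three lie in $\Gamma D$.

\emph{Step 2: the character.} For $g=\mat\alpha\beta\gamma\delta\in\Gamma$, put $A=(\alpha-1)/8$ and $B=(\beta+\gamma)/4=\tr(cg)/4$. Since $\alpha\equiv\delta\bmod16$, we have
$$A(gg')\equiv A+A'\bmod2,\qquad B(gg')\equiv B+B'+8(AB'+A'B)\bmod16.$$
So $\psi=B+8A(B+1)$ is a homomorphism $\Gamma\to\Z/16\Z$.

The group $D$ is topologically generated by $c$ and $d_5=3-2c$. Conjugation by either one preserves $B$, and conjugation by $c$ preserves $A\bmod2$. Also $d_5gd_5^{-1}\equiv g+2(cg-gc)\bmod16$, so $d_5$ replaces $A$ by $A+B$ modulo $2$. Thus $D$ normalizes $\Gamma$ and preserves $\psi$. Extend $\psi$ to $\Gamma\rtimes D\supseteq G$ by $\psi(D)=0$.

Now $\psi(\tau)$ has order $16$. On $I_2$, which is generated by $c$ and $\sigma$ modulo the kernel of $\chi$, the values of $\psi$ lie in $8\Z/16\Z$. So $\psi$ is the product of a character of order $16$ modulo $17$ and a character modulo $8$.

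\emph{Step 3: the level.} The Tate module $\Lambda'$ of \texttt{17a2} has basis $(1,1),(1,-1)$, in which $d_a=\mat100a$. Let $m=16$ or $32$, and suppose that $gd_a$, with $g\in\Gamma$, is trivial on $\Lambda'/m\Lambda'$. Then $a\equiv1\bmod m$, so $g=1+mY$ with $Y\in\End(\Lambda')$. Since $\det g=1$, we have $\tr(cY)\equiv\tr Y\equiv0\bmod2$. Hence $B\equiv0\bmod m/2$. If $m=32$, then $A$ is also even, because $2Y\in\End(\Lambda)$. Therefore $\psi$ factors through $G_{32}$, and $2\psi$ through $G_{16}$, for the curve \texttt{17a2}.
\end{proof}

\section{Abelian subfields at composite level}\label{sec:ab}

When the reduction at $q$ is potentially good, we must decide which elements of order $2$ or $3$ survive in the abelianization of $G_n$. Division fields of coprime levels may be entangled, so this cannot be read off one prime at a time.

\begin{prop}\label{prop:cubic}
Suppose that $9\nmid n$. Let $F$ be the compositum of the following fields: $\Q(\zeta_n)$; the field $K_2$, if $n$ is even and $\#G_2=3$; and the fields cut out by the characters of rational $\ell$-isogenies, for primes $\ell\mid n$ with $\ell\equiv1\bmod3$. Then every cyclic cubic subfield of $K_n$ lies in $F$.
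\end{prop}

\begin{proof}
We may assume that $n$ is squarefree, as the kernel of the corresponding reduction has order prime to $3$. A Sylow $3$-subgroup $P$ of $G_n$ is then abelian. Let $\mathcal N$ be its normalizer, and let $u\in P$ fix $F$. It suffices to show that every cubic character $\psi$ is trivial on $u$. Put
$$u^*=\prod_{g\in\mathcal N/P}gug^{-1}.$$
Then $\psi(u^*)=\psi(u)^{[\mathcal N:P]}$, so it suffices to show that $u^*$ is trivial modulo each prime $\ell\mid n$.

The element $u^*$ fixes $F$, and in particular has determinant $1$. So it is trivial at the primes $2$ and $\ell$ that contribute to $F$. At any other prime $\ell$, the Frattini argument shows that $\mathcal N$ maps onto the normalizer of the image $P_\ell$ of $P$ in $G_\ell$. Since $\mathcal N$ centralizes $u^*$, we need only find an element of that normalizer inverting $P_\ell\cap\SL(2,\F_\ell)$, when this group is non-trivial.

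If $\ell=2$, then $G_2=S_3$ and we take a transposition. If $\ell$ is odd and $E[\ell]$ is reducible, then $\ell=3$ and we take complex conjugation; a similar diagonal matrix serves for $\GL(2,\F_3)$. If $\ell\geq5$ and $G_\ell$ is $\GL(2,\F_\ell)$ or projectively dihedral, we take an element normalizing a Cartan subgroup $C\supseteq P_\ell$ and lying outside $C$. In the $S_4$ case we take a lift of a suitable transposition.
\end{proof}

\begin{prop}\label{prop:minus}
Suppose that $4\nmid n$ and that $E[\ell]$ is irreducible for every odd prime $\ell\mid n$. Suppose also that one of the following holds:
\begin{enumerate}
\item some $u\in G_n$ has $\det u=1$ and $u^2=-\Id$;
\item $\gcd(n,21)=1$.
\end{enumerate}
Then $-\Id\in[G_n,G_n]$.
\end{prop}

\begin{proof}
Reduction modulo the product of the odd primes dividing $n$ has a kernel of odd order on $\pm[G_n,G_n]$. So we may assume that $n$ is odd and squarefree. For $\ell\mid n$, let $A_\ell$ be the group of elements of $[G_n,G_n]$ that are trivial modulo $n/\ell$, viewed as a normal subgroup of $G_\ell$. We show that $-\Id\in A_\ell$ for each $\ell$. If $\rho\in G_n$ is scalar modulo $n/\ell$, then $[\rho,G_\ell]\subseteq A_\ell$.

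Let $\sigma_\ell$ generate a Sylow $2$-subgroup of the image of $I_\ell$. Its determinant is a non-square modulo $\ell$ and is $1$ modulo $n/\ell$. The element $\sigma_\ell^2$ is scalar modulo $n/\ell$, and so is $\sigma_\ell$ unless $4\mid e_\ell$.

Let $\ell\geq5$. We claim that $A_\ell$ contains $-\Id$ and all elements of $2$-power order in the commutator subgroup of $G_\ell\cap\SL(2,\F_\ell)$. Take $\rho=\sigma_\ell$ unless $e_\ell=4$. If $e_\ell=4$, take $\rho=\sigma_\ell^2$ when $I_\ell$ acts tamely on $E[\ell]$, and a non-trivial element of wild inertia otherwise. Then $\rho$ is scalar modulo $n/\ell$, and by Lemma \ref{lem:tame} it is not scalar modulo $\ell$.

If $G_\ell=\GL(2,\F_\ell)$, it follows that $A_\ell=\SL(2,\F_\ell)$. In the $S_4$ case, the projective image of $A_\ell$ contains the Klein four-group, so $A_\ell$ contains its inverse image $Q_8$ in $\SL(2,\F_\ell)$. This proves the claim in these two cases.

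Now suppose that $G_\ell$ normalizes a Cartan subgroup $C$, and put $C^1=C\cap\SL(2,\F_\ell)$. Taking the commutator with any element of $G_\ell$ outside $C$ gives an isomorphism $C/\F_\ell^\times\to C^1$. The commutator subgroup in the claim lies in $(C^1)^2$. If $\sigma_\ell\in C$, it generates the Sylow $2$-subgroup of $C/\F_\ell^\times$. Then $[\rho,G_\ell]$ is a non-trivial $2$-subgroup of $C^1$ containing the $2$-part of $(C^1)^2$, as required.

If $\sigma_\ell\notin C$, then $\rho=\sigma_\ell$, and $A_\ell=[G_\ell,G_\ell]$ is isomorphic to the projective image of $G_\ell\cap C$. We must show that its order is even. If not, then every projective involution in $G_\ell$ lies in $\sigma_\ell(G_\ell\cap C)$ and has non-square determinant. This contradicts (1). Under (2), the projective image of $I_\ell$ is cyclic and not contained in that of $C$, so it has order $2$. Lemma \ref{lem:tame} then gives $\ell=5$. But complex conjugation has square determinant modulo $5$. The claim follows.

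Finally let $\ell=3$, so that (1) holds. Modulo $3$, the element $\sigma_3$ has order $8$ or $2$. If the order is $8$, then $[\sigma_3^2,G_3]$ is a non-trivial subgroup of $Q_8$ contained in $A_3$, and we are done. If the order is $2$, replace $\sigma_3$ by a conjugate so that $\langle\sigma_3,u\rangle$ is a $2$-group. By the claim, the component of $[\sigma_3,u]$ at each $\ell\geq5$ lies in $A_\ell$. So its component at $3$ lies in $A_3$. That component is non-trivial, since the centralizer of $\sigma_3$ in $\GL(2,\F_3)$ has exponent $2$. One of its powers is $-\Id$.
\end{proof}

\section{The proof of Theorem \ref{thm:B}}\label{sec:B}

We begin with the degree bound in Theorem \ref{thm:A}.

\begin{prop}\label{prop:degree}
Let $q\nmid n$. The degree of $K_n\cap\Q(\zeta_{q^\infty})$ divides $10$, $16$ or $18$. If the reduction at $q$ is potentially good, then it divides $4$ or $6$.
\end{prop}

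\begin{proof}
The field is totally ramified at $q$, so its Galois group is an abelian quotient of the image of $I_q$. The description of inertia settles the potentially good case and the case $q=2$. Otherwise, apply Propositions \ref{prop:odd}, \ref{prop:even} and \ref{prop:distinct}.
\end{proof}

\subsection{The conditions are necessary}
Suppose that $\zeta_{q^k}\in K_n$, with $q^k>2$ and $q^k\nmid n$. If $q$ is odd, Propositions \ref{prop:oddtower} and \ref{prop:degree} give $q^k\in\{3,5,7,9,11,17,19\}$. For $q\geq11$ the reduction is potentially multiplicative, and Proposition \ref{prop:level} gives the stated conditions. For $q=2$, we have $\zeta_8\notin K_2$, so Proposition \ref{prop:eventower} leaves only the case $q^k=16$ with $n\equiv2\bmod4$.

\emph{The cases $5$ and $16$.} Assume that $4\nmid n$. Choose an element $u$ of $2$-power order in the image of $I_q$ that acts on $\zeta_{q^k}$ with order $4$. It has order at most $2$ on the $2$-part of $E[n]$. So $4\mid e_q$, $\det u=1$, and $u^2=-\Id$ moves $\zeta_{q^k}$. By Proposition \ref{prop:minus}, $E$ has an $\ell$-isogeny for some odd prime $\ell\mid n$. Lemma \ref{lem:isog} gives $\ell\in\{13,17,37\}$ if $q=5$, and $\ell\in\{5,13\}$ if $q=2$.

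For the remaining cases we need the isogeny characters on $X_0(5)$ and $X_0(13)$. In the standard coordinates $t$, these curves have respectively
\begin{align*}
j-1728&=(t^2+22t+125)(t^2+4t-1)^2/t,\\
j-1728&=(t^2+6t+13)(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2/t.
\end{align*}

\begin{lemma}\label{lem:13}
Let $\theta$ be the isogeny character of a curve with parameter $t\in\Q^\times$. Up to characters modulo $\ell$, the following hold. If $\ell=5$, then $\theta^2$ cuts out $\Q(\sqrt{t^2+22t+125})$. If $\ell=13$, then $\theta^6$ cuts out $\Q(\sqrt{t^2+6t+13})$ and $\theta^4$ cuts out $L_t$.
\end{lemma}

\begin{proof}
These characters describe the fibers of the quadratic and cubic subcovers of $X_1(\ell)\to X_0(\ell)$. The quadratic subcover is branched at the two elliptic points of order $2$, which are the roots of the stated quadratic. The cubic subcover is branched at the two elliptic points of order $3$, which are the roots of $t^2+5t+13$. Shanks' cubic $x^3-(t+1)x^2-(t+4)x-1$ has discriminant $(t^2+5t+13)^2$ and defines a cyclic cover with the same branch points.

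A cyclic cover of the line of prime degree with two given branch points is unique up to twist by a character of $\Gal(\overline\Q/\Q)$. The stated covers split at $t=\infty$, and the cusps of $X_1(\ell)$ are defined over $\Q(\zeta_\ell)$. So the twist is by a character modulo $\ell$.
\end{proof}

\emph{The cases $7$ and $9$.} We may assume that $n$ is not divisible by $4$, $6$, $7$ or $9$. The cubic subfield of $\Q(\zeta_{q^k})$ is totally ramified at $q$, while the ramification index of $q$ in $\Q(\zeta_n)$ is prime to $3$. Proposition \ref{prop:cubic} and Lemma \ref{lem:isog} therefore give $3\mid e_q$. If $q\nmid n$, it follows that $e_q=6$ and that $-\Id\in G_n$ moves $\sqrt{-q}$. In that case,
\begin{equation}\label{eq:notsquare}
-\Id\text{ is not a square in }G_n\text{ and does not lie in }[G_n,G_n].
\end{equation}
There is a prime $\ell\geq5$ dividing $n$ such that $E$ has an $\ell$-isogeny. Indeed, if $3\mid n$, then $n$ is odd and this follows from Proposition \ref{prop:cubic}. If $3\nmid n$, it follows from \eqref{eq:notsquare} and Proposition \ref{prop:minus}.

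If $q=7$, Lemma \ref{lem:isog} gives $\ell=13$ or $37$. When $\ell=37$ we have $e_5=4$, so \eqref{eq:notsquare} forces $5\mid n$.

If $q=3$, Lemma \ref{lem:isog} shows that $13$ is the only such prime $\ell$. If $3\mid n$, then $39\mid n$. So assume that $3\nmid n$, and let $t$ be the parameter of $E$. The curve $y^2=t(t^2+6t+13)$, of conductor $52$, has no affine rational point with $t\neq0$. Hence $\Delta$ is not a square. By Proposition \ref{prop:cubic} and Lemma \ref{lem:13}, $\Q(\zeta_9)^+\subseteq L_t(\zeta_n)$, which gives both conditions on $L_t$ in $(*)$.

Suppose that $\Q(\sqrt{t^2+6t+13})$ ramifies at a prime $p$ with $p=2$ or $p\nmid n$. Then $4\mid e_p$, and $I_p$ contains an element whose square is $-\Id$ in $G_n$. This contradicts \eqref{eq:notsquare}. So the field lies in $\Q(\zeta_n)$, and $(*)$ holds.

\subsection{The conditions are sufficient}
An example at level $n$ is also an example at every multiple of $n$.

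\emph{Curves with CM.} The CM field lies in $K_n$ for $n\geq3$ by \cite[Lemma 3.15]{BCS}. So $y^2=x^3+1$ and $y^2=x^3+x$ give $\zeta_3$ and $\zeta_4$ at all levels, and $y^2=x^3-2x$ gives $\zeta_8$ at all even levels greater than $2$. The curve \texttt{32a3} satisfies $\zeta_{2^{a+1}}\in K_{2^a}$ for all $a\geq2$ by \cite[Theorem 1.5]{DLR}.

\emph{Levels $4$ and $6$.} The description of $K_4$ gives $\zeta_5\in K_4$ for $y^2=x(x^2+5x+5)$, and $\zeta_{16}\in K_4$ for $y^2=x(x^2-4x+2)$. The curve $y^2=x^3-x^2-2x+1$ has $K_2=\Q(\zeta_7)^+$, $\Delta=2^47^2$, and the point $(-2,\sqrt{-7})$ of order $3$. So $\zeta_7$ lies in both $K_4$ and $K_6$. The curve $y^2=x^3-27x+27$ has $K_2=\Q(\zeta_9)^+$ and $\Delta=2^43^{10}$. So $\zeta_9$ lies in both $K_4$ and $K_6$.

\emph{Levels $8$, $9$, $25$, $27$ and $32$.} See Propositions \ref{prop:32}, \ref{prop:19} and \ref{prop:17}.

\emph{Isogenies.} A quadratic twist multiplies the components $\theta_p$ by any prescribed quadratic characters, almost all trivial. We may therefore assume that $\theta_p$ has odd order whenever its order is not divisible by $4$. When we want $\zeta_7$ or $\zeta_9$, we instead make the order of $\theta_q$ even. The component $\theta_\ell$ always factors through $G_\ell$. Lemmas \ref{lem:isog} and \ref{lem:13} now give the following.
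\begin{itemize}
\item For $\ell=17$ or $37$, and for $\ell=13$ with $t=-2$, the $2$-primary part of $\theta/\theta_\ell$ is a quartic character modulo $5$. So $\zeta_5\in K_\ell$.
\item For $\ell=37$, we can arrange that $\theta=\theta_5\theta_7\theta_{37}$ with $\theta_7$ of order $6$. So $\zeta_7\in K_{185}$.
\item For $\ell=13$ and $t=-3$, we have $t^2+6t+13=4$ and $L_t=\Q(\zeta_7)^+$. So a twist has $\zeta_7\in K_{13}$.
\item For $(\ell,t)=(5,-9)$ or $(13,-1)$, the $2$-primary part of $\theta/\theta_\ell$ is a quartic character modulo $16$, and $\sqrt{-2}\in K_2$. So $\zeta_{16}\in K_{2\ell}$.
\item For $\ell=13$ and $t=-1$, we also have $L_t=\Q(\zeta_9)^+$. So $\zeta_9\in K_{39}$.
\item If $n$ and $t$ satisfy $(*)$ and $4\nmid n$, we can arrange that $\theta_3$ has order $6$ and that $\theta/\theta_3$ has conductor dividing $n$. So $\zeta_9\in K_n$.
\end{itemize}
Finally, $\zeta_9\in K_7$ for \texttt{405d1}, by \cite[\S1]{DLR}. This proves Theorem \ref{thm:B}. \qed

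\begin{remark}\label{rem:star}
Taking $t=-4$ shows that $65$ satisfies $(*)$. Suppose that $n$ and $t$ satisfy $(*)$, with $4\nmid n$. If $v_3(t)<0$, the cubic splits over $\Q_3$ by Hensel's lemma. As $L_t$ ramifies at $3$, its discriminant then forces $t\equiv2\bmod3$. So $(t+3)^2+4\equiv2\bmod3$, and $n$ has a prime factor congruent to $5$ modulo $12$.

Conversely, let $M$ be any product of such primes, and choose an integer $t\equiv-1\bmod9$ divisible by $14M$. The cubic becomes Eisenstein at $3$ after $x\mapsto x+1$. Hence the prime-to-$3$ part of $13(t^2+5t+13)(t^2+6t+13)$ satisfies $(*)$, and it is prime to $42M$. So the levels for $\zeta_9$ are not the multiples of finitely many integers.
\end{remark}

\section{Proofs of Theorem \ref{thm:A} and Corollary \ref{cor:C}}\label{sec:A}

\subsection{Proof of Theorem \ref{thm:A}}
The bound in (1) is Proposition \ref{prop:degree}. Degree $1$ occurs at any prime of good reduction. Theorem \ref{thm:B} gives the degrees $2,4,6,10,16,18$. The three untwisted curves in Proposition \ref{prop:19} give $3$, $5$ and $9$, because inertia at $q$ acts with odd order. Proposition \ref{prop:17} gives degree $8$ at level $16$.

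For (2), suppose that $\zeta_N\in K_n$, with $N$ prime to $2n$. By Theorem \ref{thm:B}, the prime powers dividing $N$ lie in $\{3,5,7,9,11,17,19\}$. Also $57\nmid N$, since $19\mid N$ implies $3\mid n$. It remains to show that at most one of $5,7,9,11,17,19$ divides $N$.

Let $q^k$ be one of these divisors. If the reduction at $q$ is potentially good, then $q^k=5,7,9$ and $e_q=4,6,6$, respectively. In this case $-\Id$ lies in the image of $I_q$ and moves $\zeta_{q^k}$. Inertia at any other prime fixes $\zeta_{q^k}$, so this happens for at most one $q$. If the reduction is potentially multiplicative, then $q^k=5,7,11,17,19$, and $R(q,\ell^r)$ holds with $\ell^r=4,3,5,16,9$, respectively. By Propositions \ref{prop:distinct} and \ref{prop:same}, this too happens for at most one $q$.

Suppose that there is a prime $p$ of the first kind and a prime $q$ of the second. Then $\ell\mid n$, so $\ell\neq p$. The group $G_\ell(E')$ of Section \ref{sec:mult} has order prime to $3$, so $p=5$ and $e_5=4$. This excludes $\ell=5$. It also excludes $\ell=3$, for which $G_3(E')$ has exponent $2$. So $q=17$ and $K_2(E')=\Q(i)$. But $e_5=4$ forces $K_2(E')$ to ramify at $5$, a contradiction.

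It remains to realize $N=15,21,33,51$.
\begin{itemize}
\item On $X_0(13)$ take $t=3$, so that $t^2+6t+13=40$. After a twist, $\theta^3$ has conductor dividing $5\cdot16\cdot13$, and its component at $5$ has order $4$. Also $\sqrt{30}\in K_2$. So $\zeta_{15}\in K_{208}$.
\item The curve with $t=-3$ used above has $\zeta_7\in K_{13}$ and $\sqrt{-3}\in K_2$. So $\zeta_{21}\in K_{26}$.
\item On $X_0(25)\simeq\mathbb P^1$, consider the $\Q_{11}$-points at which the fiber of the degree $5$ subcover of $X_1(25)$ is a ramified field extension. By Proposition \ref{prop:19} and Krasner's lemma, they contain a non-empty open set. The $\Q_3$-points with $v_3(j)=-1$ also form a non-empty open set, since $j$ has a simple pole at a rational cusp. Choose a rational point in both sets. Twist so that the character $\theta$ of the $25$-isogeny has $\theta_3=1$ and $\theta_{11}$ of order $10$. If $n$ is prime to $33$ and sufficiently divisible, then $\zeta_{11}\in K_n$. Since $v_3(\Delta)$ is odd, also $\zeta_3\in K_n$.
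\item Let $E$ be the twist of \texttt{17a2} by $-3$. Since \texttt{17a1} has a rational point of order $4$, we have $\sqrt{-3}\in K_8(E)$. By Proposition \ref{prop:17}, $\zeta_{51}\in K_{32}(E)$. \qed
\end{itemize}

\subsection{Proof of Corollary \ref{cor:C}}
Write the number of roots of unity in $K_n$ as $2^iMn$ with $M$ odd. By Theorem \ref{thm:B}, $i\leq3$. Moreover $M$ is prime to $n$, except for a possible factor $3$ when $v_3(n)=1$, in which case $19\nmid M$. By Theorem \ref{thm:A}, either $M\leq33$ or $M=51$. In the latter case $32\mid n$ and $i\leq1$. This proves (1).

For (2), the common field contains $\zeta_m$ and $\zeta_n$. Applying Theorem \ref{thm:B} to both curves leaves the pairs
$$(2,3),\ (3,4),\ (4,5),\ (4,7),\ (4,9),\ (7,9).$$
Let $\mathcal G$ be the common Galois group. For the last four pairs, Theorem \ref{thm:abelian} shows that $\mathcal G$ is not abelian.

For $(7,9)$, Proposition \ref{prop:cubic} gives a $7$-isogeny on $E'$. Since $7\nmid\#\GL(2,\Z/9\Z)$, the group $\mathcal G$ is then abelian, a contradiction.

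For $(4,5)$, the order of $\mathcal G$ is prime to $5$, so its projective image modulo $5$ is dihedral or $S_4$. This image is generated by involutions, one of which must have non-square determinant. A lift of it has order $8$, but $\GL(2,\Z/4\Z)$ has exponent $12$.

For $(4,7)$ and $(4,9)$, the order of $\mathcal G$ divides $96$ and $\mathcal G$ has a quotient of order $3$. So its Sylow $2$-subgroup is normal. If $n=7$, the projective image is dihedral or $S_4$, and is therefore a $2$-group. If $n=9$, then $\Gal(K_9/K_3)$ is a normal subgroup of order $3$. In both cases $\mathcal G$ has a central element of order $3$. The centralizer of such an element in $\GL(2,\Z/4\Z)$ is abelian, a contradiction.

The pair $(2,3)$ occurs by \cite[Example 1.2]{DLR}. For $(3,4)$, take $E'$ to be the twist of \texttt{14a1} by $-1$, and $E\colon y^2=x(x-1)(x-4)$. Then $\Q(E'[3])=\Q(\zeta_{12})=\Q(E[4])$. \qed

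\end{document}
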